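\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bh}{\mathbb H}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\len}{Length}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Least dilatations of surface braids]{Least dilatations and surface braid subgroups of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a universal factor, the least dilatation of a pseudo-Anosov pure braid with $n$ strands on a closed surface of genus $g$. For $g\geq 20n$ it is comparable to $(g/n)^2/\log^2(g/n)$. This closes the gap between the upper and lower bounds of Loving and, for one strand, gives the sharp growth rate for the point-pushing subgroup. The lower bound adapts an area count that Vlamis used to study quasiconformal homogeneity. The upper bound comes from an explicit family of braids.
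\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$ and let $P\subset S$ be a set of $n\geq 1$ points. Write $\Mod(S,P)$ for the group of orientation-preserving homeomorphisms of the pair $(S,P)$, up to isotopy relative to $P$. The classes that become trivial when $P$ is forgotten form the {\it surface braid group} $B_n(S)$. Those that also fix each point of $P$ form the {\it pure surface braid group} $PB_n(S)$. For $n=1$ both groups are the {\it point-pushing subgroup}. Given a subgroup $H\leq\Mod(S,P)$, set
$$L(H)=\min\{\log\lambda(f)\colon f\in H\text{ is pseudo-Anosov}\},$$
where $\lambda(f)$ is the dilatation of $f$.

Loving \cite{loving} proved that there are universal constants $c,C>0$ with
\begin{equation}\label{eq:loving}
c\log\left\lceil\frac{\log g}{n}\right\rceil+c\;\leq\; L(PB_n(S))\;\leq\; C\log\left\lceil\frac gn\right\rceil+C.
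\end{equation}
The left side is constant as soon as $n\geq\log g$, while the right side is large until $n$ is comparable to $g$. This leaves the following problem.

\begin{Question}\label{q:main}
How does $L(PB_n(S))$ grow as a function of $g$ and $n$?
\end{Question}

We answer it up to a bounded additive error. Throughout, $C$ denotes a positive universal constant that may change from line to line.

\bigskip

\noindent{\bf Surface Braids and Point-Pushing.}
Our main theorem finds both the leading term and the second term.

\begin{Thm}\label{thm:main}
If $g\geq 20n$ and $H$ is either $PB_n(S)$ or $B_n(S)$, then
$$\left|L(H)-2\log\frac gn+2\log\log\frac gn\right|\leq C.$$
\end{Thm}

For $g<20n$, the estimate \eqref{eq:loving} already places $L(PB_n(S))$ between two positive constants. Hence $L(PB_n(S))$ is comparable to $\log(2+g/n)$ for all $g$ and $n$. For one strand we obtain:

\begin{Cor}
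The least dilatation of a pseudo-Anosov element of the point-pushing subgroup of a closed surface of genus $g$ is comparable to $g^2/\log^2 g$.
\end{Cor}

\bigskip

\noindent{\bf Braids and Area.}
The lower bound starts from an area count of Vlamis \cite[Lemma 4.2]{vlamis}. He observes that if $n$ mapping classes suffice to carry a base point to every point of a closed hyperbolic surface, then $n$ regions cover a surface of area $4\pi(g-1)$. One of the regions is therefore large, and this forces a large quasiconformal dilatation.

We use this accounting with the $n$ strands of a braid in place of the $n$ mapping classes. Along one period of the Teichm\"uller axis we enclose the marked points in subsurfaces. Since the braid is pseudo-Anosov, these subsurfaces and their crossings must account for all the area of $S$. Vlamis measures a region by its hyperbolic diameter, which gives dilatation bounds logarithmic in $g/n$. We instead run the count in every conformal metric, and use it to make the crossings rare.

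\begin{Thm}\label{thm:lower}
For all $g\geq2$ and $n\geq1$, the dilatation $\lambda$ of a pseudo-Anosov element of $B_n(S)$ satisfies
$$g\leq C(1+\log\lambda)\left(\sqrt{ng}+n\sqrt\lambda\right).$$
\end{Thm}

The square root of $\lambda$ appears because the axis becomes a closed loop when $P$ is forgotten, so any two times are at most half a period apart.

\bigskip

\noindent{\bf Braids of Small Dilatation.}
The same observation suggests how to attain the bound: the two passages through each crossing of the strands should occur half a period apart.

\begin{Thm}\label{thm:upper}
If $g\geq20n$, then $PB_n(S)$ contains a pseudo-Anosov element with
$$\lambda\leq\left(\frac{320\,(g/n)}{\log(g/n)}\right)^2.$$
\end{Thm}

We make no attempt to optimize constants, and the following remains open.

\begin{Question}
For fixed $n$, does $L(PB_n(S))-2\log g+2\log\log g$ converge as $g\to\infty$?
\end{Question}

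\subsection*{Related Results in the Literature.}
Penner \cite{penner} showed that $L(\Mod(S))$ is comparable to $1/g$. Farb, Leininger, and Margalit \cite{flm} showed that for the Torelli group $L$ stays between two positive constants. For the point-pushing subgroup, Dowdall \cite{dowdall} proved $L\geq\frac15\log(2g)$, and a construction of Aougab and Taylor \cite{at} gives an upper bound of order $\log g$. These results and \eqref{eq:loving} are the best earlier bounds we know. Loving's lower bound, like that of Vlamis, rests on Teichm\"uller's displacement theorem.

Several of our tools have well-known antecedents. Proposition \ref{prop:random} uses the duality between modulus and random paths (see \cite{ads}). Lemma \ref{lem:cross} is an averaged form of the inequality between intersection number and extremal length in \cite{minsky}. Lemma \ref{lem:pa} is a special case of the criteria of Kra \cite{kra} and of Imayoshi, Ito, and Yamamoto \cite{iiy}. The weights in Lemma \ref{lem:weights} are in the spirit of Dowdall's train tracks. We include proofs of all four.

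\section{Background}

\subsection{Pseudo-Anosov Maps}\label{sec:pa}
References for this subsection are \cite{fm} and \cite{flp}. Call a simple closed curve in $S\smallsetminus P$ {\it nontrivial} if it bounds no disk containing fewer than two points of $P$. A class in $\Mod(S,P)$ is pseudo-Anosov if and only if no nonzero power of it fixes the isotopy class of a nontrivial curve. In that case, for nontrivial curves $c$ and $\alpha$, the intersection numbers $i(f^k(c),\alpha)$ grow like $\lambda(f)^k$.

A pseudo-Anosov class has a representative $f$ with the following description. Off a finite set $Z\supset P$ there are flat coordinates $(x,y)$, defined up to sign and translation, in which $f(x,y)=(\lambda^{-1}x,\lambda y)$. If a closed curve in $S\smallsetminus P$, simple or not, is noncontractible in $S$, then $f$ does not fix its free homotopy class in $S\smallsetminus P$. Indeed, the infimal $|dx|$-length and $|dy|$-length of the class are rescaled by $f$ and do not both vanish.

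The conformal structure $e^{2t}dx^2+e^{-2t}dy^2$ extends over $Z$. Let $X_t$ be the {\it closed} surface $S$ with the hyperbolic metric in this conformal class. With $T=\log\lambda$, we have:
\begin{itemize}
\item $f\colon X_t\to X_{t+T}$ is an isometry;
\item the identity $X_s\to X_t$ is smooth off $Z$, with quasiconformal dilatation $e^{2|s-t|}$.
\end{itemize}

\subsection{Subsurfaces}
Subsurfaces of $S$ are compact, possibly disconnected, and have piecewise smooth boundary. A subsurface $U$ is {\it essential} if each of its components contains a loop that is noncontractible in $S$. A disk in $S$ cannot contain a component of such a $U$. Hence every contractible component of $\partial U$ bounds a disk component of $S\smallsetminus U$. Let $U^+$ be the union of $U$ with these disks. Every component of $\partial U^+$ is then noncontractible, and $\chi(U^+)\leq0$.

\begin{Lem}\label{lem:euler}
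Let $U$ and $U'$ be essential subsurfaces.
\begin{enumerate}
\item If $\partial U$ and $\partial U'$ are transverse, then
$$|\chi((U\cup U')^+)|\leq|\chi(U^+)|+|\chi(U'^+)|+\#(\partial U\cap\partial U').$$
\item In any hyperbolic metric on $S$,
$$2\pi|\chi(U^+)|\leq\area(U)+\len(\partial U).$$
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $W=U\cup U'$. A component of $S\smallsetminus W$ lying in $U^+$ or in $U'^+$ has contractible boundary, so it is a disk. Thus $W^+$ is obtained from $U^+\cup U'^+$ by filling in disks, and
$$-\chi(W^+)\leq-\chi(U^+)-\chi(U'^+)+\chi(U^+\cap U'^+).$$
The last term is at most the number of disk components of $U^+\cap U'^+$. The boundary of such a disk is not a component of $\partial U^+$ or of $\partial U'^+$, so it contains a point of $\partial U\cap\partial U'$.

(2) The area of a disk in $\bh^2$ is at most the length of its boundary. So $\area(U^+)-\area(U)$ is at most the length of the contractible part of $\partial U$.

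Now isotope $U^+$ so that its boundary curves approach their geodesic representatives. Its area tends to $2\pi|\chi(U^+)|$, and the change in area is the sum of the signed areas swept out by the boundary curves. In Fermi coordinates $(r,s)$ on the annular cover belonging to one such curve, the area form has the primitive $\sinh r\,ds$. This form has norm less than one and vanishes on the geodesic. By Stokes' theorem, the limiting area swept out by the curve is at most its original length in absolute value. Adding the two estimates proves (2).
\end{proof}

Call a closed curve {\it non-annular} if it is not homotopic in $S$ to a power of a simple closed curve.

\begin{Lem}\label{lem:unique}
Let $U$ be an essential subsurface. If two non-annular curves in $S\smallsetminus U$ are homotopic in $S$, then they are homotopic in $S\smallsetminus U$.
\end{Lem}

\begin{proof}
Both curves miss $U^+$. The lifts of $\partial U^+$ cut the universal cover into simply connected regions, whose adjacency graph is a tree. Choose lifts of the two curves that are invariant under the same deck transformation $\sigma$ representing their homotopy class. Each lift lies in a region preserved by $\sigma$. If the regions were different, $\sigma$ would fix an edge of the tree, and so would represent a power of a component of $\partial U^+$. Hence both lifts lie in one region, in which they are $\sigma$-equivariantly homotopic.
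\end{proof}

\section{An Area Count on a Hyperbolic Surface}

In this section $X$ is a closed hyperbolic surface and $P\subset X$ has $n$ points. We write $N_r(A)$ for the closed $r$-neighborhood of $A$, and $\|\cdot\|$ for the norm of $L^2(X)$. An {\it anchor} for $P$ is a finite set $A\supset P$ such that every component of $N_1(A)$ contains a noncontractible loop. We first show that an anchor can be chosen to avoid most of any given weight.

\begin{Lem}\label{lem:count}
For every nonnegative $w\in L^2(X)$ there is an anchor $A$ with
$$\int_{N_2(A)}w\leq C\sqrt n\,\|w\|.$$
\end{Lem}

\begin{proof}
Any sufficiently dense finite set containing $P$ is an anchor, so we may assume $w\neq0$. Define
$$\rho(x)=\epsilon+\int_{N_3(x)}w.$$
This function is positive and continuous. Balls of radius three have universally bounded area, so for small $\epsilon>0$ the Cauchy--Schwarz inequality gives $\|\rho\|\leq C\|w\|$. Let $d_\rho$ be the length metric on $\bh^2$ obtained by multiplying the hyperbolic length element by the lift of $\rho$.

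Choose a maximal subset $Q\subset P$ whose points are at mutual distance greater than two. The balls $N_1(q)$, $q\in Q$, are disjoint, and $N_1(P)$ joins every point of $P$ to one of them. Any of these balls that is not embedded contains a noncontractible loop. Make a list of the embedded ones. We will remove them from the list one at a time.

Suppose $B_1,\ldots,B_k$ remain, with $k\geq1$. Let $2r>0$ be the infimal $d_\rho$-distance between two distinct disks among all the lifts of $B_1,\ldots,B_k$. Choose a lift $\tilde B_i$ of each $B_i$, and let $\Omega_i$ be its open $r$-neighborhood for $d_\rho$. The sets $\Omega_i$ project injectively to disjoint subsets of $X$.

The function $\phi_i=\max\{0,1-d_\rho(\cdot,\tilde B_i)/r\}$ is Lipschitz, has compact support, and equals one on $\tilde B_i$. Its gradient has norm at most $\rho/r$ on $\Omega_i$ and vanishes almost everywhere else. The bottom of the spectrum of $\bh^2$ is $1/4$, so
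$$\frac1{r^2}\int_{\Omega_i}\rho^2\geq\int|\nabla\phi_i|^2\geq\frac14\int\phi_i^2\geq\frac\pi2(\cosh1-1)>\frac12.$$
Summing over $i$ gives
\begin{equation}\label{eq:pigeon}
kr^2\leq2\|\rho\|^2.
\end{equation}
Hence two distinct lifts are joined by a path of $\rho$-length at most $C\|\rho\|/\sqrt k$. Its projection either joins some $B_i$ to a different ball on the list, or forms a noncontractible loop together with $B_i$. Keep this path and remove $B_i$ from the list. When $k=1$ only the second case can occur.

At the end, the union of $N_1(P)$ and the chosen paths has a noncontractible loop in each component. The total $\rho$-length of the paths is at most
$$C\|\rho\|\sum_{k=1}^nk^{-1/2}\leq C\sqrt n\,\|w\|.$$
Parametrize each path $\sigma$ by hyperbolic arc length, starting at time zero. Let $A$ consist of $P$ and the points $\sigma(j)$ at integer times. Then $N_1(A)$ contains all the paths, so $A$ is an anchor.

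The $2$-neighborhoods of $P$ and of the points $\sigma(0)$ lie in $N_3(P)$. This set has area at most $Cn$, so it contributes at most $C\sqrt n\,\|w\|$ to the integral. For $j\geq1$ and $s\in[j-1,j]$ we have $N_2(\sigma(j))\subset N_3(\sigma(s))$, and therefore
$$\int_{N_2(\sigma(j))}w\leq\int_{j-1}^j\rho(\sigma(s))\,ds.$$
Summing over $j$ and over the paths completes the proof.
\end{proof}

A {\it random anchor} is a random variable that takes finitely many values, each an anchor. Its {\it density} is the function $x\mapsto\mathbb P(x\in N_2(A))$.

\begin{Prop}\label{prop:random}
There is a random anchor for $P$ whose density $w$ satisfies $\|w\|\leq C\sqrt n$.
\end{Prop}

\begin{proof}
The densities of random anchors form a convex subset of $L^2(X)$. Let $w_*$ be the element of least norm in its closure. Then $w_*\geq0$, and $\langle w_*,v\rangle\geq\|w_*\|^2$ for every density $v$. Take for $v$ the indicator function of $N_2(A)$, where $A$ is given by Lemma \ref{lem:count} applied to $w_*$. This yields $\|w_*\|\leq C\sqrt n$. Any density close enough to $w_*$ will do.
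\end{proof}

\section{Surface Braid Groups}

Throughout this section $f$ is the pseudo-Anosov representative of an element of $B_n(S)$, and we use the notation of Section \ref{sec:pa}. In particular $f$ is isotopic to the identity on $S$. Intersection numbers in this section are taken in the closed surface $S$.

\begin{Lem}\label{lem:cover}
Let $m\geq1$, and let $W_j$, $j\in\bz$, be essential subsurfaces with $W_{j+m}=f(W_j)$. Suppose that each $W_{j-1}\cap W_j$ contains an essential subsurface containing $P$. Then
$$2g-2\leq\sum_{j=0}^{m-1}|\chi(W_j^+)|+\sum_{0\leq j<k<m}i(\partial W_j^+,\partial W_k^+).$$
\end{Lem}

\begin{proof}
Suppose the inequality fails. Fix a hyperbolic metric on $S$, and let $G_j$ be the union of the geodesic representatives of the components of $\partial W_j^+$. The components of $S\smallsetminus G_j$ correspond to the components of $S\smallsetminus\partial W_j^+$ that are not annuli. Let $\widehat W_j$ be the union of those that come from $W_j^+$. Its area is $2\pi|\chi(W_j^+)|$.

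Cut $S$ along $G_0\cup\dots\cup G_{m-1}$. Each piece $\Omega$ has convex, piecewise geodesic boundary, and its area is $-2\pi\chi(\Omega)$ plus the sum of its exterior angles. At a point where $r\geq2$ distinct geodesics cross, the exterior angles add up to $2\pi(r-1)\leq2\pi\binom r2$. So the pieces with $\chi(\Omega)\geq0$ have total area at most
$$2\pi\sum_{j<k}i(\partial W_j^+,\partial W_k^+).$$
The pieces lying in some $\widehat W_j$ have total area at most $2\pi\sum_j|\chi(W_j^+)|$.

Since $\area(S)=2\pi(2g-2)$, some piece $\Omega$ with $\chi(\Omega)<0$ lies in no $\widehat W_j$. By convexity it contains a figure-eight closed geodesic $c$. The curve $c$ is non-annular, and for each $0\leq j<m$ it is homotopic in $S$ to a curve $c_j\subset S\smallsetminus W_j$.

Put $c_m=f(c_0)$. This curve misses $W_m$ and is also homotopic to $c$ in $S$. For $1\leq j\leq m$, the curves $c_{j-1}$ and $c_j$ miss a common essential subsurface containing $P$. By Lemma \ref{lem:unique} they are homotopic in $S\smallsetminus P$. Thus $f$ fixes the homotopy class of $c_0$ in $S\smallsetminus P$, which is impossible.
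\end{proof}

We will build the $W_j$ from neighborhoods of anchors. Let $A$ be an anchor in $X_t$, and let $u$ be the distance from $A$. Away from $A$, the function $u$ is locally the minimum of finitely many smooth distance functions. For all but finitely many $a\in[1,2]$, the set $N_a(A)$ is an essential subsurface whose boundary $u^{-1}(a)$ consists of circular arcs and misses $Z$.

\begin{Lem}\label{lem:cross}
Let $A$ and $A'$ be random anchors in $X_s$ and $X_t$, with densities $w$ and $w'$. Let $a$ and $b$ be uniform in $[1,2]$, and assume that $A,A',a,b$ are independent. Then $\partial N_a(A)$ and $\partial N_b(A')$ are almost surely transverse, and
$$\E\,\#\big(\partial N_a(A)\cap\partial N_b(A')\big)\leq e^{|s-t|}\,\|w\|_{L^2(X_s)}\|w'\|_{L^2(X_t)}.$$
\end{Lem}

\begin{proof}
First fix the anchors. Let $u$ and $v$ be the distances from $A$ in $X_s$ and from $A'$ in $X_t$. The map $(u,v)$ is locally Lipschitz on $S\smallsetminus Z$, and smooth off a null set. By the area formula, almost every pair $(a,b)$ is a regular value, and the expected number of intersection points is
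$$\int_{\{1\leq u,v\leq2\}}|du\wedge dv|.$$

Let $dA_s$ and $dA_t$ be the two area forms, and set $J=dA_t/dA_s$. The derivative of the identity $X_s\to X_t$ has norm $e^{|s-t|}\sqrt J$. Since $u$ and $v$ are $1$-Lipschitz in their own metrics,
$$|du\wedge dv|\leq e^{|s-t|}\sqrt J\,dA_s.$$
The domain of integration lies in $N_2(A)\cap N_2(A')$. Averaging over the independent anchors bounds the expectation by
$$e^{|s-t|}\int_Sww'\sqrt J\,dA_s.$$
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\bigskip\noindent
{\bf Theorem \ref{thm:lower}} {\it
For all $g\geq2$ and $n\geq1$, the dilatation $\lambda$ of a pseudo-Anosov element of $B_n(S)$ satisfies
$$g\leq C(1+\log\lambda)\left(\sqrt{ng}+n\sqrt\lambda\right).$$}

\begin{proof}
Let $T=\log\lambda$, $m=\lceil T\rceil+2$, and $t_j=jT/m$. For $0\leq j<m$, take a random anchor $A_j$ in $X_{t_j}$ from Proposition \ref{prop:random}, and radii $a_j,b_j$ uniform in $[1,2]$. Make all these choices independently. Extend them to $j\in\bz$ by
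$$A_{j+m}=f(A_j),\qquad a_{j+m}=a_j,\qquad b_{j+m}=b_j.$$
Since $f\colon X_{t_j}\to X_{t_{j+m}}$ is an isometry preserving $P$, the density $w_j$ of every $A_j$ has norm at most $C\sqrt n$.

Using the metric of $X_{t_j}$, put $U_j=N_{a_j}(A_j)$ and $U_j'=N_{b_j}(A_j)$. Define
$$W_j=U_j\cup U_{j+1}'.$$
Almost surely these are essential subsurfaces. We have $W_{j+m}=f(W_j)$, and $W_{j-1}\cap W_j$ contains the smaller of $U_j$ and $U_j'$. So Lemma \ref{lem:cover} applies. We estimate the expectations of its two sums.

The expected area of $U_j$ in $X_{t_j}$ is at most $\int w_j$. By the coarea formula, so is the expected length of $\partial U_j$. The same holds for $U_j'$, and
$$\int w_j\leq\sqrt{4\pi(g-1)}\,\|w_j\|\leq C\sqrt{ng}.$$
Since $t_{j+1}-t_j<1$, Lemmas \ref{lem:euler} and \ref{lem:cross} give
\begin{equation}\label{eq:first}
\E\,|\chi(W_j^+)|\leq C\sqrt{ng}+Cn.
\end{equation}

Next, $W_{k+m}$ is isotopic to $W_k$ in $S$. Hence the second sum in Lemma \ref{lem:cover} is at most
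$$\sum_{j=0}^{m-1}\ \sum_{1\leq d\leq m/2}\#(\partial W_j\cap\partial W_{j+d}).$$
Here $\partial W_j\subset\partial U_j\cup\partial U'_{j+1}$ and $\partial W_{j+d}\subset\partial U_{j+d}\cup\partial U'_{j+d+1}$. When $d=1$, the curves $\partial U'_{j+1}$ and $\partial U_{j+1}$ are almost surely disjoint, being different level sets of one function. In every other pair the indices differ by at least $1$ and at most $d+1<m$, so the choices involved are independent. Lemma \ref{lem:cross} gives
$$\E\,\#(\partial W_j\cap\partial W_{j+d})\leq Cn\,e^{(d+1)T/m}.$$
If $T\geq1$, then $1/4\leq T/m\leq1$. If $T<1$, then $m=3$. In both cases
\begin{equation}\label{eq:second}
\sum_{1\leq d\leq m/2}Cn\,e^{(d+1)T/m}\leq Cn\,e^{T/2}.
\end{equation}
Taking expectations in Lemma \ref{lem:cover} and using \eqref{eq:first} and \eqref{eq:second}, we find
$$2g-2\leq Cm\left(\sqrt{ng}+n\,e^{T/2}\right).$$
Since $m\leq T+3$, the theorem follows.
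\end{proof}

\section{Pure Braids of Small Dilatation}

\subsection{Braids from Diagrams}
A {\it diagram} consists of $n$ immersed closed curves $\gamma_i\colon\br/\bz\to S$, called {\it strands}, with two properties. Their only multiple points are transverse double points, called {\it crossings}. The components of the complement of their union $\Gamma$, called {\it faces}, are open disks.

A {\it visit} of $\gamma_i$ is a time $\tau\in\br$ at which $\gamma_i(\tau)$ is a crossing. The other branch passes through this crossing at a unique time $\tau'\in[\tau,\tau+1)$, and we call $\tau'-\tau$ the {\it lag} of the visit. Assume that all lags are positive and that $0$ is not a visit. Then the points $\gamma_1(t),\ldots,\gamma_n(t)$ are distinct for every $t$. Pushing them along the strands for one unit of time defines a braid $\beta\in PB_n(S)$, where $P=\{\gamma_i(0)\}$.

\begin{Lem}\label{lem:pa}
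Suppose every face has at least four corners, and the classes $[\gamma_i]\in H_1(S;\br)$ are linearly independent. Then $\beta$ is pseudo-Anosov.
\end{Lem}

\begin{proof}
Otherwise some power $\beta^r$, $r\geq1$, has a representative $F$ preserving a nontrivial curve $c\subset S\smallsetminus P$. Lift the pushing isotopy to the universal cover of $S$. This gives a lift $\tilde F$ at bounded distance from the identity, which moves each lift of $\gamma_i(0)$ to the far end of the corresponding lift of $\gamma_i^r$.

Suppose first that $c$ bounds a disk $D$ in $S$. Then $D$ contains two points $\gamma_i(0)$ and $\gamma_j(0)$. Given a lift $\tilde D$, there is a deck transformation $\sigma$ with $\tilde F(\tilde D)=\sigma\tilde D$. Both $\gamma_i^r$ and $\gamma_j^r$ represent the conjugacy class of $\sigma$, contradicting independence in homology.

Now suppose $c$ is noncontractible in $S$. Then $\tilde F$ preserves each lift of $c$, and each region between the lifts. It follows that every $\gamma_i^r$ is homotopic into $S\smallsetminus c$.

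To rule this out, make the cell structure dual to $\Gamma$ out of unit Euclidean squares, one for each crossing. The cone angles are at least $2\pi$, so the metric is locally CAT(0). The strands are closed geodesics that miss the cone points. A closed geodesic homotopic to $c$ cannot lie in a face, so it meets a strand. Either it crosses the strand transversely, or it follows the strand to the next crossing and there crosses the other branch transversely. In the CAT(0) universal cover, two geodesic lines that cross transversely meet only once and diverge at both ends. Their endpoints at infinity are therefore linked. So no power of the strand in question is homotopic into $S\smallsetminus c$, a contradiction.
\end{proof}

\begin{Lem}\label{lem:weights}
Suppose $\beta$ is pseudo-Anosov, consecutive visits of each strand are at least $\delta$ apart, and every lag is at least $\eta$. If $T>0$ satisfies
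\begin{equation}\label{eq:weights}
1-e^{-\delta T}\geq2e^{-\eta T},
\end{equation}
then $\log\lambda(\beta)\leq T$.
\end{Lem}

\begin{proof}
Let $t$ be a time that is not a visit of any strand. For $t<s<t+1$, give the point $\gamma_i(s)$ the weight $e^{-T\tau}$, where $\tau$ is the first visit of $\gamma_i$ after $s$. Let $c$ be a closed curve transverse to $\Gamma$ that misses the crossings and the points $\gamma_i(t)$. Write $\omega_t(c)$ for the total weight of $c\cap\Gamma$. Note that $\omega_1=e^{-T}\omega_0$.

We carry $c$ along with the moving points so that $\omega_t(c)$ never increases. Between visits we use an isotopy that slides the points along the edges of $\Gamma$. This changes no weights.

Suppose the $i$th point reaches a crossing at time $\tau$. It pushes over the crossing each arc of $c$ that meets its edge ahead of it. Such an arc loses one intersection with $\Gamma$, of weight $e^{-T\tau}$, and gains three. One is on the next edge of the same strand and has weight at most $e^{-T(\tau+\delta)}$. The other two are on the transverse branch, and each has weight at most $e^{-T(\tau+\eta)}$. All other intersections keep their weights. By \eqref{eq:weights} the total does not increase.

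After one period we obtain a representative of $\beta(c)$ with
$$\omega_0(\beta(c))=e^T\omega_1(\beta(c))\leq e^T\omega_0(c).$$
Iterating, $\beta^k(c)$ has a representative meeting $\Gamma$ in $O(e^{kT})$ points.

The faces are disks containing no point of $P$. So a fixed nontrivial curve $\alpha$ is homotopic in $S\smallsetminus P$ into an arbitrarily thin neighborhood of $\Gamma$, running along each edge a bounded number of times. Hence $i(\beta^k(c),\alpha)=O(e^{kT})$ in $S\smallsetminus P$. Taking $c$ nontrivial gives $\lambda(\beta)\leq e^T$.
\end{proof}

\subsection{Inserting Handles}
Consider the torus
$$\br^2/\{(x,y)\in\bz^2\colon x+2y\equiv0\bmod5\}.$$
The horizontal lines of the integer grid project to a single simple closed curve $a$, and the vertical lines to a single simple closed curve $b$. These curves are independent in homology, cross five times, and cut the torus into five squares. The four squares at the origin are distinct, because their lower left corners give four different values of $x+2y$ modulo $5$.

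Let $v$ be a crossing of a diagram in any closed oriented surface. To {\it insert a handle} at $v$, remove small disks about $v$ and about the origin of the torus. Then glue the two boundary circles, matching the four ends of the diagram to the four ends of $a\cup b$. This has the following effects:
\begin{itemize}
\item The genus increases by one.
\item One branch at $v$ is rerouted along $a$ and the other along $b$. Each of the two visits to $v$ becomes four consecutive visits.
\item At each corner at $v$, a different square is attached to the face along an arc. So the faces remain disks, and that corner is replaced by three corners.
\item There is one new face, and it has four corners.
\end{itemize}

\bigskip\noindent
{\bf Theorem \ref{thm:upper}} {\it
If $g\geq20n$, then $PB_n(S)$ contains a pseudo-Anosov element with
$$\lambda\leq\left(\frac{320\,(g/n)}{\log(g/n)}\right)^2.$$}

\begin{proof}
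Let $k$ be the largest odd integer with $n(k+2)-2\leq g$. Then $17\leq k\leq g/n$. Divide $\br/\bz$ into the $2k$ {\it slots} $[j/2k,(j+1)/2k)$.

The plane curve given in polar coordinates by
$$\theta=4\pi t,\qquad r=2+\sin(2\pi kt)$$
has $k$ crossings. Each is visited at two times $j/2k$ and $j/2k+1/2$. Place $n$ disjoint copies of this curve side by side in the sphere. For each $i<n$, push a finger from an outermost edge of the $i$th copy across an outermost edge of the next copy, creating two crossings. Use disjoint fingers, and use each edge at most once. By shifting the parameter of each copy in turn by a multiple of $1/2k$, we can arrange that
\begin{itemize}
\item[$(*)$] the two visits to every crossing lie in slots that differ by $1/2$.
\end{itemize}
The resulting graph is connected and none of its edges is a loop. So its faces are disks with at least two corners. It has $n(k+2)-2$ crossings.

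Insert a handle at every crossing. The genus is now $n(k+2)-2$, and every face has at least four corners. By the choice of $k$, fewer than $2n$ further handles are needed to reach genus $g$. Insert them at self-crossings of the strands, at most two on each strand.

Assign each new visit to the slot of the visit it replaces, so that $(*)$ still holds. In each slot a strand has at most $10$ visits coming from its original self-crossing, and at most $8$ coming from a finger. Reparametrize the strands so that the visits in the $j$th slot occur at times of the form
$$\frac j{2k}+\frac l{40k},\qquad1\leq l\leq18.$$
Then consecutive visits are at least $\delta$ apart, and every lag is at least $\eta$, where
$$\delta=\frac1{40k},\qquad\eta=\frac12-\frac1{2k}.$$

For each $i$, some handle at a self-crossing of the $i$th copy received no further insertion. Collapsing the complement of this handle maps $S$ to the torus. The map sends $[\gamma_i]$ to $\pm[a]\pm[b]\neq0$ and the classes of the other strands to zero. So the classes $[\gamma_i]$ are linearly independent, and $\beta$ is pseudo-Anosov by Lemma \ref{lem:pa}.

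Finally, let $T=2\log(320k/\log k)$. Since $k\geq17$, we have $\log k\leq T\leq k$. Therefore
$$1-e^{-\delta T}\geq\frac{T}{80k}\geq\frac{\log k}{80k}\geq2e^{T/2k}\,\frac{\log k}{320k}=2e^{-\eta T}.$$
Lemma \ref{lem:weights} gives $\lambda(\beta)\leq(320k/\log k)^2$. The theorem follows because $x/\log x$ is increasing for $x\geq e$ and $k\leq g/n$.
\end{proof}

We can now combine the two estimates.

\bigskip\noindent
{\bf Theorem \ref{thm:main}} {\it
If $g\geq 20n$ and $H$ is either $PB_n(S)$ or $B_n(S)$, then
$$\left|L(H)-2\log\frac gn+2\log\log\frac gn\right|\leq C.$$}

\begin{proof}
Write $x=g/n$. By Theorem \ref{thm:upper},
$$L(B_n(S))\leq L(PB_n(S))\leq2\log x-2\log\log x+2\log320.$$
For the other direction, let $T=L(B_n(S))$. We may assume $T\leq2\log x$. Since $T>0$, we may also assume that $x$ exceeds any given universal constant. Theorem \ref{thm:lower} gives
$$x\leq C\log x\left(\sqrt x+e^{T/2}\right).$$
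For large $x$ we have $C\sqrt x\log x\leq x/2$. Hence $e^{T/2}\geq x/(2C\log x)$, which is the required bound.
\end{proof}

\end{document}
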